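\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\X{\mathbf{X}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\qsd{\nu_{QSD}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof that the Fleming-Viot process selects the minimal
  quasi-stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Champagnat and Villemonais showed that, under a Lyapunov condition, the
  stationary Fleming-Viot process with soft killing approaches the minimal
  quasi-stationary distribution at a polynomial rate in the number of particles.
  We give a short proof of this theorem and of the two ergodic theorems on which
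  it rests. The proof uses no previous result on quasi-stationarity, Harris
  recurrence or particle approximations. It works under a weaker assumption and
  for any number of particles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_t)_{t\geq 0}$ be a time-homogeneous Markov process with measurable paths
in a Polish space $E$, and let $\kappa:E\to\R_+$ be measurable, with
$k:=\|\kappa\|_\infty<\infty$. We write $Y$ for the process $X$ killed at rate
$\kappa(X_t)$, and $\tau_\partial$ for its lifetime. The semigroup of $Y$, its
survival probability and its law conditioned on survival are
\[
  Q_tf(x)=\E_x\Big[f(X_t)\,e^{-\int_0^t\kappa(X_s)\,ds}\Big],\qquad
  h_t=Q_t1,\qquad
  \Phi_t\mu=\frac{\mu Q_t}{\mu(h_t)}=\P_\mu(Y_t\in\cdot\mid t<\tau_\partial).
\]
Observe that $e^{-kt}\leq h_t\leq 1$ and that $\Phi_{t+s}=\Phi_t\Phi_s$. A
probability measure is a \emph{quasi-stationary distribution} if it is the limit
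of $\Phi_t\mu$ as $t\to\infty$, for some initial law $\mu$, in the norm
$\|m\|_{TV}=\sup_{|f|\leq 1}|m(f)|$. It is \emph{minimal} if it is this limit for
every Dirac mass $\mu$.

The Fleming-Viot process $\X_t=(X^1_t,\ldots,X^N_t)$ with $N\geq 2$ particles
imitates this conditioning in the following way:
\begin{itemize}
\item[-] the particles move and die independently, each according to the law
  of $Y$;
\item[-] a particle which dies is \emph{reborn} at once on one of the other
  $N-1$ particles, drawn uniformly.
\end{itemize}
To construct it, give each ordered pair $(i,l)$ with $i\neq l$ an independent
Poisson clock of rate $k/(N-1)$. Between rings, let the particles move as
independent copies of $X$. When the clock $(i,l)$ rings, move particle $i$ onto
particle $l$ with probability $\kappa(X^i)/k$. This defines a Markov process in
$E^N$ for all times. Its empirical measure is
$\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}$.

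\medskip The model goes back to Burdzy, Ho{\l}yst, Ingerman and March~\cite{BHIM}.
When $Y$ has several quasi-stationary distributions, one expects $\mu^N_t$ to
approach the minimal one as $t\to\infty$ and then $N\to\infty$. This was shown
in~\cite{AFGJ} for Galton-Watson processes and in~\cite{V15} for birth and death
processes. Champagnat and Villemonais~\cite{CV} proved it in the present setting
and with a rate. Their criterion was recently applied to age-dependent branching
processes in~\cite{AGZ}.

The proof in~\cite{CV} combines three substantial results: the general theorem
of~\cite{CVgen} for the convergence of $\Phi_t\mu$, the Foster-Lyapunov theorem
of~\cite{MT} for the ergodicity of $\X$, and the martingale estimate
of~\cite{V14} for the distance between $\mu^N_t$ and $\Phi_t\mu^N_0$. Both
in~\cite{CVgen} and in the later work~\cite{BCGM}, the first of these results is
obtained by passing to a time-inhomogeneous $h$-transform, building Lyapunov
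functions and small sets for it, and running a Harris-type argument.

Our purpose is to do without all three results. We replace them as follows.
\begin{itemize}
\item[1)] The flow $\Phi_t$ maps a set of laws of the form $\{\mu(V)\leq R\}$
  into one with a smaller $R$. This leaves room to subtract a Doeblin component
  without leaving the set, so the diameter of its image decays geometrically.
  The comparison of survival probabilities needed for this comes from a maximum
  principle.
\item[2)] The ergodicity of $\X$ is a particular case of the previous point,
  with no killing.
\item[3)] The first two moments of $\mu^N_t$ are read from the last rebirth of
  one or two tagged particles. For two particles the interaction term is a sum
  of squares, and Gronwall's lemma concludes.
\end{itemize}

Several ideas are borrowed. Doeblin's argument was adapted to conditioned
processes through a comparison of survival probabilities in~\cite{CV16}; see
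also~\cite{DM}. The closest precedent for~1) is the coupling of
Velleret~\cite{Vel}, in which the coupled mass depends on the initial law and on
the time horizon, and the remainder is kept in a fixed class of measures.
Subtracting a common component inside an invariant cone is also familiar for
transfer operators~\cite{Z}. Estimates of the type of~\eqref{eq:survival} below
are a step in~\cite{CVgen,BCGM} as well. Two-particle correlations were used for
Fleming-Viot processes on discrete spaces in~\cite{FM,AFG,CT}, and the final
choice of $t$ in terms of $N$ is that of~\cite{CV}.

Section~\ref{sec:results} contains the statements, Section~\ref{sec:examples} an
example, and Section~\ref{sec:proofs} the proofs.

\section{Main results}
\label{sec:results}

We begin with the hypothesis of~\cite{CV}. Below, $L$ is the extended generator
of $X$ in the sense of~\cite{MT}. A set $K$ is \emph{small} for $X$ if
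$\P_x(X_T\in\cdot)\geq\varepsilon\nu$ for all $x\in K$, for some
$T,\varepsilon>0$ and some probability measure $\nu$ on $K$.

\medskip\textbf{Assumption H.} Some locally bounded $V:E\to[1,\infty)$ in the
domain of $L$ has relatively compact level sets and satisfies
$LV\leq-\lambda_1V+C$, where $\lambda_1>k$. Every compact set $K$ is small for
$X$ and satisfies $\inf_{t\geq 0}(\inf_Kh_t/\sup_Kh_t)>0$.

\medskip We only need the following conditions on the killed semigroup.

\medskip\textbf{Assumption A.} There exist a measurable $V:E\to[1,\infty)$ and
constants $\lambda_1>k$ and $C>0$ with the following properties.
\begin{itemize}
\item[(A1)] $Q_tV\leq e^{-\lambda_1t}V+Ct$ for all $t\geq 0$.
\item[(A2)] Each level set $\{V\leq r\}$ lies in a measurable set $K$ for which
  one can find $T,\varepsilon>0$, $\beta\geq 1$ and a probability measure $\nu$
  on $K$ such that
  \[
    \delta_xQ_T\geq\varepsilon\nu\quad\forall x\in K,
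    \qquad\quad
    \sup_Kh_t\leq\beta\inf_Kh_t\quad\forall t\geq 0.
  \]
\end{itemize}

Assumption~H implies Assumption~A, with the same $V$, $\lambda_1$ and $C$.
Indeed, by Dynkin's formula, $u(t)=\E_xV(X_t)$ is absolutely continuous and
$u'\leq-\lambda_1u+C$. This forces $C>0$, since $u\geq 1$, and gives
$Q_tV(x)\leq u(t)\leq e^{-\lambda_1t}V(x)+Ct$. For (A2), take for $K$ the closure
of the level set and use $\delta_xQ_T\geq e^{-kT}\P_x(X_T\in\cdot)$.

The next three theorems therefore contain Theorems~2.1, 2.2 and~2.3
of~\cite{CV}. Throughout, we set
\[
  a=\lambda_1-k,\qquad b=C/a,\qquad
  \bar V(x)=\frac1N\sum_{i=1}^NV(x_i)\quad\text{for }x\in E^N.
\]

\begin{thm}
  \label{thm:qsd}
  Under Assumption~A, exactly one quasi-stationary distribution $\qsd$
  integrates $V$. It satisfies $\qsd(V)\leq b$, and there are $c,\gamma>0$ such
  that, for every probability measure $\mu$ with $\mu(V)<\infty$,
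  \begin{equation}
    \label{eq:qsd}
    \|\Phi_t\mu-\qsd\|_{TV}\leq c\,\mu(V)\,e^{-\gamma t},\quad\forall t\geq 0.
  \end{equation}
\end{thm}

Taking $\mu=\delta_x$ shows that $\qsd$ is minimal. The second result concerns
the particle system for fixed $N$.

\begin{thm}
  \label{thm:ergodic}
  Under Assumption~A, for every $N\geq 2$, the Fleming-Viot process has a
  stationary distribution $M^N$ with $M^N(\bar V)\leq b$, and there are
  $c_N,\gamma_N>0$ such that
  \[
    \|\P_x(\X_t\in\cdot)-M^N\|_{TV}\leq c_N\,\bar V(x)\,e^{-\gamma_Nt},
    \quad\forall x\in E^N,\ \forall t\geq 0.
  \]
\end{thm}

Let $\cX^N$ be the empirical measure of a configuration drawn from $M^N$. We can
now state the selection theorem.

\begin{thm}
  \label{thm:selection}
  Under Assumption~A, let $c,\gamma>0$ be any constants for
  which~\eqref{eq:qsd} holds. For every $N\geq 2$ and every bounded measurable
  $f$,
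  \begin{equation}
    \label{eq:rate}
    \E\big|\cX^N(f)-\qsd(f)\big|\leq\frac{\sqrt8+cb}{N^\alpha}\,\|f\|_\infty,
    \qquad\text{where }\alpha=\frac{\gamma}{2(k+\gamma)}.
  \end{equation}
  Moreover, the left-hand side tends to $0$ as $N\to\infty$ for every measurable
  $f$ which is bounded on the level sets of $V$ and satisfies $f/V\to 0$ as
  $V\to\infty$.
\end{thm}

\begin{rem}
  In~\cite{CV}, the last two theorems require $N>\lambda_1/a$ (for the model
  of~\cite{AGZ}, ergodicity is obtained there for all $N\geq 2$). The moment
  bound of~\cite{CV} is $C/(\lambda_1-kN/(N-1))$, which is at least $b$. It is
  printed for $N\bar V$, but $\bar V$ is what is meant and used, since
  $N\bar V\geq N$. The boundedness of $f$ on level sets is implicit in~\cite{CV},
  where~\eqref{eq:rate} is applied to $f\1_{V\leq r}$. Without some condition of
  this kind, $\qsd(f)$ need not be defined.
\end{rem}

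\begin{rem}
  Since $Q_tV(x)\leq e^{-t\inf\kappa}\,\E_xV(X_t)$, it is enough to ask for
  $\lambda_1>\sup\kappa-\inf\kappa$ in Assumption~H: then (A1) holds with the
  rate $\lambda_1+\inf\kappa>k$. In~\cite{CV}, this extension is obtained for the
  first theorem only.
\end{rem}

\section{Examples}
\label{sec:examples}

The theorems apply to the birth and death processes, Galton-Watson processes and
diffusions for which Assumption~H is checked in~\cite[Section~3]{CV}. We add one
example, in which Assumption~A lets the killing help to confine the process.

Let $X$ be the random walk on $\{1,2,\ldots\}$ which jumps up at rate $p>0$ and,
from $x\geq 2$, jumps down at rate $q>p$. Then Assumption~A holds as soon as
\[
  (\sqrt q-\sqrt p)^2+\liminf_{x\to\infty}\kappa(x)>k.
\]
Indeed, $V(x)=(q/p)^{x/2}$ satisfies $LV(x)=-(\sqrt q-\sqrt p)^2V(x)$ for
$x\geq 2$. Hence $LV-\kappa V\leq-\lambda_1V+C$ for some $\lambda_1>k$ and $C>0$,
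and Dynkin's formula for $Y$ gives (A1). A non-empty level set $K$ is finite, so
$\varepsilon=\min_{x,y\in K}Q_1(x,\{y\})$ is positive. For $x,y\in K$ we have
$\delta_xQ_1\geq\varepsilon\delta_y$ and
$h_t(x)\geq h_{t+1}(x)\geq\varepsilon h_t(y)$, which gives (A2).

For instance, $\kappa=k\1_{x\geq 2}$ is allowed for every $k$, whereas
Assumption~H with this $V$ requires $k<(\sqrt q-\sqrt p)^2$.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:qsd}}

The following moment bound will serve both for the conditioned process and for
the particle system.

\begin{lem}
  \label{lem:drift}
  Let $(m_t)_{t\geq 0}$ be probability measures on $E$ such that
  $m_{t+s}\leq e^{ks}\,m_tQ_s$ for all $s,t\geq 0$. Then
  $m_t(V)\leq e^{-at}m_0(V)+b\,(1-e^{-at})$ for all $t\geq 0$.
\end{lem}

\begin{proof}
  By (A1), $m_{u+s}(V)\leq e^{-as}m_u(V)+Cse^{ks}$ for all $u,s\geq 0$. For
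  $t>0$, iterating $n$ times with $s=t/n$ gives
  \[
    m_t(V)\leq e^{-at}m_0(V)+Cse^{ks}\,\frac{1-e^{-at}}{1-e^{-as}}.
  \]
  Now let $n\to\infty$.
\end{proof}

\textit{Step 1. An invariant set of laws.} Let $R=b+1$, and let $\cM$ be the set
of probability measures $\mu$ on $E$ with $\mu(V)\leq R$. Since
$h_s\geq e^{-ks}$, Lemma~\ref{lem:drift} applies to $m_t=\Phi_t\mu$. It gives
\begin{align}
  \Phi_t\mu(V)&\leq R-(1-e^{-at})
  &&\text{if }\mu\in\cM,\label{eq:room}\\
  \Phi_s\mu&\in\cM
  &&\text{if }\mu(V)=e^{as}.\label{eq:entry}
\end{align}
In particular, $\cM$ is non-empty and $\Phi_t\cM\subset\cM$. Fix $r\geq 2R$ so
large that $\theta:=e^{-a}+Ce^k/r<1$, and let $K,T,\varepsilon,\beta,\nu$ be given
by (A2) for this $r$.

\medskip\textit{Step 2. A maximum principle.} We claim that
\begin{equation}
  \label{eq:survival}
  h_t\leq\beta\,\nu(h_t)\,V\quad\text{on }E,\quad\forall t\geq 0.
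\end{equation}
Let $\ell=\sup_Eh_t/V\in(0,1]$. Since $h_{t+1}=Q_th_1\geq e^{-k}h_t$, (A1) gives
\[
  h_t\leq e^kh_{t+1}=e^kQ_1h_t\leq\ell\,e^kQ_1V\leq\ell\,(e^{-a}V+Ce^k).
\]
Outside $K$ we have $V>r$, and so $h_t/V\leq\theta\ell$. The supremum $\ell$ is
therefore a supremum over $K$. Thus $\ell\leq\sup_Kh_t\leq\beta\nu(h_t)$, which
is~\eqref{eq:survival}.

\medskip\textit{Step 3. Doeblin's decomposition inside $\cM$.} Set
\[
  w_0=\min\Big\{\frac\varepsilon2,\ \frac{1-e^{-aT}}R\Big\},\qquad
  \delta=\frac{w_0}{\beta R},
\]
which both lie in $(0,1)$. We claim that, for all $\mu\in\cM$ and $t\geq 0$,
there exists $\mu'\in\cM$ such that
\begin{equation}
  \label{eq:split}
  \Phi_{t+T}\mu=\delta\,\Phi_t\nu+(1-\delta)\,\Phi_t\mu'.
\end{equation}
Let $\rho=\Phi_T\mu$. Markov's inequality gives $\mu(K)\geq 1/2$. Hence, by (A2)
and~\eqref{eq:room},
\[
  \rho\geq\mu Q_T\geq w_0\,\nu\qquad\text{and}\qquad\rho(V)\leq(1-w_0)R.
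\]
Put $w=\delta\rho(h_t)/\nu(h_t)$. By~\eqref{eq:survival},
$w\leq\delta\beta\rho(V)\leq w_0$. It follows that $\mu'=(\rho-w\nu)/(1-w)$ is a
probability measure and that $\mu'(V)\leq\rho(V)/(1-w_0)\leq R$. Finally,
\[
  \Phi_{t+T}\mu=\frac{\rho Q_t}{\rho(h_t)}
  =\frac{w\,\nu Q_t}{\rho(h_t)}+\frac{(1-w)\,\mu'Q_t}{\rho(h_t)}.
\]
The first term equals $\delta\Phi_t\nu$ by the choice of $w$. The second is a
multiple of $\Phi_t\mu'$, and its mass must be $1-\delta$. This
proves~\eqref{eq:split}.

\medskip\textit{Step 4. Conclusion.} The sets $\Phi_t\cM$ decrease with $t$. Let
$D_t\leq 2$ be their diameter in total variation. The first term on the right
of~\eqref{eq:split} does not depend on $\mu$, so $D_{t+T}\leq(1-\delta)D_t$.
Therefore
\[
  D_t\leq ce^{-\gamma t},\qquad\text{with }c=\frac2{1-\delta}\ \text{ and }\
  \gamma=\min\Big\{a,\,-\frac{\ln(1-\delta)}T\Big\}.
\]
The set $\cM$ is complete for the total variation distance, because
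$\mu(V)=\sup_n\mu(V\wedge n)$ is lower semicontinuous. Hence the closures of the
sets $\Phi_t\cM$ have a common point $\qsd\in\cM$, and
$\|\Phi_t\mu-\qsd\|_{TV}\leq D_t$ for all $\mu\in\cM$.

Now let $\mu$ be any probability measure with $\mu(V)<\infty$, and write
$\mu(V)=e^{as}$. For $t\geq s$, we deduce from~\eqref{eq:entry} and $\gamma\leq a$
that
\[
  \|\Phi_t\mu-\qsd\|_{TV}\leq D_{t-s}\leq ce^{\gamma(s-t)}
  \leq c\,\mu(V)\,e^{-\gamma t}.
\]
For $t<s$, the last bound exceeds $2$. This proves~\eqref{eq:qsd}, and $\qsd$ is
a quasi-stationary distribution.

Each $\Phi_s$ is continuous in total variation, since $h_s\geq e^{-ks}$, and so
it fixes every quasi-stationary distribution. Uniqueness then follows
from~\eqref{eq:qsd}, and Lemma~\ref{lem:drift} with $m_t\equiv\qsd$ gives
$\qsd(V)\leq b$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ergodic}}

Let $I\subset\{1,\ldots,N\}$. Until one of them is reborn, the particles of $I$
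move and die as independent copies of $Y$, whatever the other particles do. Thus,
for $x\in E^N$,
\begin{equation}
  \label{eq:free}
  \P_x\big((X^i_t)_{i\in I}\in\cdot\,,\ \text{no particle of $I$ is reborn in }
  (0,t]\big)=\bigotimes_{i\in I}\delta_{x_i}Q_t.
\end{equation}
Given $t\geq 0$ and a bounded measurable function $g$, we set, for $s\in[0,t]$,
\[
  g_s=Q_{t-s}g,\qquad Z^i_s=g_s(X^i_s),\qquad S_s=\sum_{i=1}^NZ^i_s.
\]
In particular, $S_0=N\mu^N_0(Q_tg)$ and $S_t=N\mu^N_t(g)$.

\begin{lem}
  \label{lem:last}
  For all $x\in E^N$, $u\in[0,t]$ and $I\subset\{1,\ldots,N\}$,
  \[
    \E_x\prod_{i\in I}Z^i_u=\prod_{i\in I}g_0(x_i)
    +\frac1{N-1}\int_0^u\E_x\sum_{i\in I}\kappa(X^i_s)\,(S_s-Z^i_s)
    \prod_{j\in I\setminus\{i\}}Z^j_s\ ds.
  \]
\end{lem}

\begin{proof}
  We decompose the expectation according to the last rebirth of a particle of
  $I$ in $(0,u]$. By~\eqref{eq:free} and $Q_ug_u=g_0$, the event that there is no
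  such rebirth contributes $\prod_{i\in I}g_0(x_i)$.

  Otherwise, the last one occurs at a ring of a clock $(i,l)$ with $i\in I$ and
  $l\neq i$. By the Mecke formula for Poisson processes, the expectation of a sum
  over the rings of this clock is obtained by adding a ring at time $s$ and
  integrating against $k\,ds/(N-1)$. The added ring leaves the past unchanged and
  causes a rebirth with probability $\kappa(X^i_s)/k$. Particle $i$ then restarts
  from $X^l_s$. By the Markov property, \eqref{eq:free} and $Q_{u-s}g_u=g_s$, the
  conditional expectation of $\prod_{j\in I}Z^j_u$ on the event of no further
  rebirth in $I$ before time $u$ is $Z^l_s\prod_{j\in I\setminus\{i\}}Z^j_s$. It
  remains to sum over $i$ and $l$, using $\sum_{l\neq i}Z^l_s=S_s-Z^i_s$.
\end{proof}

Take $g\geq 0$ and sum Lemma~\ref{lem:last} over the singletons $I=\{i\}$. Since
$S_s-Z^i_s\geq 0$ and $\sum_i(S_s-Z^i_s)=(N-1)S_s$, we obtain
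\[
  \E_xS_u\leq S_0+k\int_0^u\E_xS_s\,ds.
\]
By Gronwall's lemma, $\E_x\mu^N_t\leq e^{kt}\mu^N_0Q_t$ as measures. By the Markov
property, Lemma~\ref{lem:drift} then applies to $m_t=\E_x\mu^N_t$, and yields
\[
  \E_x\bar V(\X_t)\leq e^{-at}\bar V(x)+b\,(1-e^{-at})\leq e^{-at}\bar V(x)+Ct.
\]
This is (A1) for the process $\X$ with killing rate $0$, with $(\bar V,a,C)$ in
place of $(V,\lambda_1,C)$. The constants $a$ and $b$ are unchanged.

To check (A2) for $\X$, let $K,T,\varepsilon,\nu$ be associated with the level
set $\{V\leq Nr\}$. Then $\{\bar V\leq r\}\subset K^N$, and~\eqref{eq:free} gives
$\P_x(\X_T\in\cdot)\geq\varepsilon^N\nu^{\otimes N}$ for $x\in K^N$. The survival
probabilities are all equal to $1$. So Theorem~\ref{thm:qsd} applies to $\X$.
Without killing, $\Phi_t$ is just the transition semigroup, and its conclusion is
Theorem~\ref{thm:ergodic}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:selection}}

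We may assume in~\eqref{eq:rate} that $\|f\|_\infty\leq 1$.

\medskip\textit{Step 1. Fluctuations in finite time.} We show that, for all
$x\in E^N$ and $t\geq 0$,
\begin{equation}
  \label{eq:L2}
  \E_x\big|\mu^N_t(f)-\Phi_t\mu^N_0(f)\big|^2\leq\frac8N\,e^{2kt}.
\end{equation}
Take $g=\frac12\big(f-\Phi_t\mu^N_0(f)\big)$, so that $|Z^i_s|\leq 1$ and $S_0=0$.
Summing Lemma~\ref{lem:last} for $I=\{i,j\}$ over all ordered pairs $i\neq j$
gives
\[
  \E_x\sum_{i\neq j}Z^i_uZ^j_u=\sum_{i\neq j}Z^i_0Z^j_0
  +\frac2{N-1}\int_0^u\E_x\sum_{i=1}^N\kappa(X^i_s)\,(S_s-Z^i_s)^2\,ds.
\]
At any time, $\sum_{i\neq j}Z^iZ^j=S^2-\sum_i(Z^i)^2$ lies between $S^2-N$ and
$S^2$, and
\[
  \sum_i(S-Z^i)^2=(N-2)S^2+\sum_i(Z^i)^2\leq(N-1)(S^2+2).
\]
Hence $v(u)=\E_xS_u^2+2$ satisfies $v(u)\leq N+2+2k\int_0^uv(s)\,ds$. By
Gronwall's lemma, $\E_xS_t^2\leq(N+2)e^{2kt}\leq 2Ne^{2kt}$. This
is~\eqref{eq:L2}, because $\mu^N_t(f)-\Phi_t\mu^N_0(f)=2S_t/N$.

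\medskip\textit{Step 2. Conclusion.} Start the particle system from $M^N$, so
that $\mu^N_t$ has the law of $\cX^N$ for every $t$. By~\eqref{eq:L2},
\eqref{eq:qsd} and $M^N(\bar V)\leq b$,
\begin{align*}
  \E\big|\cX^N(f)-\qsd(f)\big|
  &\leq\E_{M^N}\big|\mu^N_t(f)-\Phi_t\mu^N_0(f)\big|
    +\E_{M^N}\big|\Phi_t\mu^N_0(f)-\qsd(f)\big|\\
  &\leq\sqrt{8/N}\,e^{kt}+cb\,e^{-\gamma t}.
\end{align*}
For $t=\frac{\ln N}{2(k+\gamma)}$, both $e^{kt}/\sqrt N$ and $e^{-\gamma t}$ are
equal to $N^{-\alpha}$. This proves~\eqref{eq:rate}.

Finally, let $f$ be as in the last assertion of the theorem. We
apply~\eqref{eq:rate} to $f\1_{V\leq r}$, and use $\E\cX^N(V)\leq b$ and
$\qsd(V)\leq b$ for the remainder. This gives
\[
  \E\big|\cX^N(f)-\qsd(f)\big|\leq\frac{\sqrt8+cb}{N^\alpha}\,\|f\1_{V\leq r}\|_\infty
  +2b\,\Big\|\frac fV\1_{V>r}\Big\|_\infty.
\]
Letting $N\to\infty$ and then $r\to\infty$ completes the proof.\hfill$\square$

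\end{document}
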